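# A short heat-kernel proof of the Cinti–Otto interpolation inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cinti and Otto proved strong interpolation inequalities that bound a function by its total variation together with a negative Sobolev norm or a Wasserstein distance. We prove all of them, at full strength, from the coarea formula and three elementary properties of the Gaussian kernel. Their geometric construction, carried out for every level set, is replaced by one explicit potential. No covering argument, capacity estimate or Kantorovich duality is needed.

## 1. Introduction

### The inequalities

Let $X$ be the torus $\mathbb T^d=\mathbb R^d/\Lambda\mathbb Z^d$ or the space $\mathbb R^d$. We write $\|\nabla u\|_1$ for the total variation of $u$. We write $\|f\|_{-s}=\||\nabla|^{-s}f\|_2\in[0,\infty]$ for the norm dual to $\dot H^s$, defined by the Fourier multiplier $|k|^{-s}$. On the torus it is applied to functions of mean zero.

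For $u,v\ge0$ with the same finite mass, let
$$W_2^2(u,v)=\inf_\pi\int|x-y|^2\,d\pi(x,y),$$
where $\pi$ ranges over the measures on $X\times X$ with marginals $u\,dx$ and $v\,dy$. On the torus, $|x-y|$ is the geodesic distance. Using the Euclidean distance on $[0,\Lambda]^d$ would only increase $W_2$.

We denote by $\Phi$ the common mean of $u$ and $v$ on the torus, and put $\Phi=0$ on $\mathbb R^d$. Finally, set
$$q=\frac{3d+3}{3d+1},\qquad \mathcal K_\nu(u,v)=\nu^{\frac2{d+1}}W_2^2(u,v)+\nu^{\frac{1-d}{d+1}}\|v-\Phi\|_{-1/2}^2 .$$

**Theorem** (Cinti–Otto [CO]). *There is a constant $C$, depending only on $d$, such that the following hold for $u\in BV(X)$.*

**(A)** *If $X=\mathbb T^d$ and $\int u=0$, then*
$$\|u\|_{4/3}\le C\,\|\nabla u\|_1^{1/2}\|u\|_{-1}^{1/2}.$$

**(B)** *If $X=\mathbb T^2$, $\int u=0$ and $u\ge-1$, then*
$$\big\|u\ln^{1/4}\max\{u,e\}\big\|_{4/3}\le C\,\|\nabla u\|_1^{1/2}\|u\|_{-1}^{1/2}.$$

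**(C)** *If $X=\mathbb T^d$ and $u\ge0$ has mean $1$, then*
$$\|(u-C)_+\|_{\frac{3d+2}{3d}}\le C\,\|\nabla u\|_1^{\frac{2d}{3d+2}}\big(W_2^2(u,1)\big)^{\frac d{3d+2}}.$$

**(D)** *If $X=\mathbb R^d$ and $u\ge0$, then*
$$\|u\|_q\le C\,\|\nabla u\|_1^{\frac{2d}{3d+3}}\Big(\sup_{\nu>0}\inf_v\mathcal K_\nu(u,v)\Big)^{1/3},$$
*where the infimum is over $v\ge0$ with $\int v=\int u$.*

**(E)** *If $X=\mathbb T^d$, $\nu>0$, and $u,v\ge0$ have mean $\Phi\le\nu^{1/q}/C$, then*
$$\|(u-\nu^{1/q})_+\|_q\le C\big(\|\nabla u\|_1+\mathcal K_\nu(u,v)\big)^{1/q}.$$

These are Propositions 1.1–1.4 and 2.1 in the arXiv version of [CO].

### Previous proofs

Inequality (A) is due to Cohen, Dahmen, Daubechies and DeVore [CDDD], who used wavelets. The elementary proof in [CO] combines a truncation argument of Ledoux [L1] with an almost-orthogonality estimate over pairs of levels.

Weak forms of (B) were proved by Conti, Niethammer and Otto [CNO] and by Viehmann [V]. The proof of the strong form in [CO] rests on a geometric construction from [CCKO, CNO]. The dense part of each level set is covered by balls, and one takes the maximum of their capacity potentials. One then estimates the Laplacian of this maximum and the interaction between different levels.

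For (C) and (E), [CO] uses the same covering, Kantorovich duality, and a dyadic comparison of sums with suprema to control the dual potential. For (E) it also estimates the $\dot H^{1/2}$ seminorm of a majorant of that potential. Inequality (D) is deduced from (E).

Ledoux [L2] extended (C) to other exponents and to nonnegatively curved manifolds, replacing the covering by the heat flow and Harnack inequalities. His argument and its refinement in [BSW] keep the Kantorovich duality and the dyadic comparison. I know of no proof of (B) or (E) other than that of [CO].

### What is new

The contribution of this paper is a simpler proof. As in [CO, L2], we split each level set into a thin part, controlled by its perimeter, and a dense part. We then construct nothing from the dense parts. Instead we show that a single explicit function $V$ is large on all of them (Lemma 1).

- For (B) we take $V=\int_0^\infty(P_tu-1)_+\,dt$, where $P_t$ is the heat semigroup. Jensen's inequality gives the energy bound, and the logarithm comes from $\int dt/t$. This replaces both the geometric construction and the interaction estimate.
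- Inequalities (C), (D) and (E) are rescalings of one estimate, Proposition 2, which holds for every Sobolev index $0<s\le1$. Optimal transport enters only through the definition of $W_2$, and the fractional norm only through Plancherel's theorem.
- For (A) we keep Ledoux's truncation but remove the almost-orthogonality estimate. We use Plancherel's theorem at a level-dependent scale instead, in the spirit of the Chemin–Xu proof of the Sobolev inequality [CX]. This gives $C=9$ in every dimension.

## 2. Tools

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d$ and, where it appears, on $s$. No constant depends on $\Lambda$.

**Coarea formula** [AFP, Theorem 3.40]. For $u\in BV(X)$,
$$\int_0^\infty\big(\|\nabla \mathbf 1_{\{u>\lambda\}}\|_1+\|\nabla \mathbf 1_{\{u<-\lambda\}}\|_1\big)\,d\lambda=\|\nabla u\|_1. \tag{1}$$

**The Gaussian kernel.** Let $\gamma_t(z)=(2\pi t)^{-d/2}e^{-|z|^2/(2t)}$ and $P_tf=\gamma_t*f$. Functions on the torus are regarded as periodic functions on $\mathbb R^d$. The operators $P_t$ form a symmetric, positivity-preserving semigroup with $P_t1=1$. We use three standard facts.

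First,
$$\|f-P_tf\|_1\le\sqrt t\,\|\nabla f\|_1. \tag{2}$$
For smooth $f$, integrate $\|f-f(\cdot-z)\|_1\le\int|z\cdot\nabla f|$ against $\gamma_t(z)\,dz$, and use $\int|z\cdot a|\,\gamma_t(z)\,dz\le\sqrt t\,|a|$. For $f\in BV$, mollify.

Second, for $s>0$,
$$\int_0^\infty t^{s-1}\|P_tf\|_2^2\,dt=\Gamma(s)\,\|f\|_{-s}^2. \tag{3}$$
This follows from Plancherel's theorem and $\int_0^\infty t^{s-1}e^{-t|k|^2}dt=\Gamma(s)|k|^{-2s}$.

Third, for $f\ge0$ and $0<\tau<t$,
$$\tau^{d/2}P_\tau f(x)\le2\,t^{d/2}P_tf(y)\qquad\text{whenever }|x-y|^2\le t-\tau. \tag{4}$$
This is the flat case of the Li–Yau Harnack inequality [LY]. To prove it, compare the two kernels using $e^{1/2}<2$ and the Cauchy–Schwarz inequality
$$\frac{|y-z|^2}t\le\frac{|x-z|^2}\tau+\frac{|x-y|^2}{t-\tau}.$$
On the torus, choose representatives of $x$ and $y$ that realize their distance.

**Scaling.** Replace each function $f$ by $M^{-1}f(\cdot/L)$, and $\Lambda$ by $L\Lambda$. Then $\|\nabla u\|_1$, $W_2^2(u,v)$ and $\|f\|_{-s}^2$ are multiplied, respectively, by
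$$M^{-1}L^{d-1},\qquad M^{-1}L^{d+2},\qquad M^{-2}L^{d+2s}. \tag{5}$$
When $M=1$, any integral $\int F(u)$ is multiplied by $L^d$. We pass from additive to multiplicative estimates by (5) and
$$\inf_{L>0}\big(L^{-1}a+L^2b\big)\le2a^{2/3}b^{1/3}. \tag{6}$$

## 3. Proof of (A)

By (5) and (6), inequality (A) with $C=\sqrt{72}<9$ follows from
$$I:=\int|u|^{4/3}\le36\,\|\nabla u\|_1+\tfrac12\|u\|_{-1}^2. \tag{7}$$
We may assume $I<\infty$. Indeed, replacing $u$ by the bounded function $P_\varepsilon u$ does not increase the right side, and Fatou's lemma applies as $\varepsilon\to0$.

For $\lambda>0$, put $N(\lambda)=\int(|u|-\lambda)_+$ and $\chi_\lambda=\mathbf 1_{\{u>\lambda\}}-\mathbf 1_{\{u<-\lambda\}}$. Since $P_t$ is symmetric,
$$N(\lambda)=\int u\,(\chi_\lambda-P_t\chi_\lambda)+\int\big(\chi_\lambda P_tu-\lambda\chi_\lambda^2\big).$$
In the first integral, use $|u|\le27\lambda+(|u|-27\lambda)_+$ together with (2) and $|\chi_\lambda-P_t\chi_\lambda|\le2$. In the second, use $ab-\lambda a^2\le b^2/(4\lambda)$. This gives
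$$N(\lambda)\le27\lambda\sqrt t\,\|\nabla\chi_\lambda\|_1+2N(27\lambda)+\frac1{4\lambda}\|P_tu\|_2^2 .$$
Choose $t=\lambda^{-2/3}$ and integrate against $\lambda^{-2/3}d\lambda$ over $(0,\infty)$. We have $\int_0^\infty\lambda^{-2/3}N(\lambda)\,d\lambda=\frac94I$ and $\lambda^{-5/3}d\lambda=\frac32|dt|$. Hence (1) and (3) give
$$\tfrac94I\le27\,\|\nabla u\|_1+\tfrac23\cdot\tfrac94I+\tfrac38\|u\|_{-1}^2,$$
which is (7). ∎

## 4. One potential for all levels

**Lemma 1.** *Let $\rho\in BV(X)$ be nonnegative, let $\lambda_0>0$, and let $g:[\lambda_0,\infty)\to(0,\infty)$ be continuous. Suppose that $V:X\to[0,\infty]$ is measurable and that, for all $x\in X$ and $\lambda>\lambda_0$, with $\tau=g(\lambda)^{-2}$,*
$$P_\tau\rho(x)\ge\lambda/2\quad\Longrightarrow\quad V(x)\ge g(\lambda). \tag{8}$$
*Put $G(a)=\int_{\lambda_0}^{\max\{a,\lambda_0\}}g(\lambda)\,d\lambda$. Then*
$$\int G(\rho)\le2\|\nabla\rho\|_1+\int\rho V.$$

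*Proof.* Let $\chi=\mathbf 1_{\{\rho>\lambda\}}$. At a point where $\chi=1$, either $P_\tau\chi\le\frac12$, or $P_\tau\rho\ge\lambda P_\tau\chi\ge\lambda/2$ and (8) applies. Therefore, everywhere,
$$g(\lambda)\chi\le2g(\lambda)\,|\chi-P_\tau\chi|+V\chi .$$
Integrating in $x$ and using (2), we get
$$g(\lambda)\,|\{\rho>\lambda\}|\le2\|\nabla \mathbf 1_{\{\rho>\lambda\}}\|_1+\int_{\{\rho>\lambda\}}V.$$
Integrate over $\lambda>\lambda_0$, using (1) and Tonelli's theorem. ∎

## 5. Proof of (B)

Let $d=2$ and $\rho=u+1\ge0$, and define
$$V=\int_0^\infty(P_t\rho-2)_+\,dt .$$

*Upper bound for $\int\rho V$.* By Jensen's inequality, $(P_{2t}\rho-2)_+\le P_t\big[(P_t\rho-2)_+\big]$. Since $a(a-2)_+\le(a-1)^2$, the symmetry of $P_t$ gives
$$\int\rho\,(P_{2t}\rho-2)_+\le\int (P_t\rho)\,(P_t\rho-2)_+\le\|P_tu\|_2^2 .$$
Integrating in $t$ and using (3), we obtain $\int\rho V\le2\|u\|_{-1}^2$.

*Lower bound for $V$.* Take $\lambda_0=256$ and $g(\lambda)=(\lambda\ln\lambda)^{1/3}$. Suppose that $P_\tau\rho(x)\ge\lambda/2$, where $\lambda>\lambda_0$ and $\tau=g(\lambda)^{-2}$. For $\tau<t<\tau\sqrt\lambda$, inequality (4) with $y=x$ gives
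$$P_t\rho(x)\ge\frac{\lambda\tau}{4t}\ge4 .$$
Hence
$$V(x)\ge\int_\tau^{\tau\sqrt\lambda}\frac{\lambda\tau}{8t}\,dt=\frac{\tau\lambda\ln\lambda}{16}=\frac{g(\lambda)}{16}.$$

*Conclusion.* Lemma 1, applied with the potential $16V$, yields
$$\int G(\rho)\le2\|\nabla u\|_1+32\|u\|_{-1}^2 .$$
Where $u\ge512$, we have $G(\rho)\ge\frac u2\,g(\frac u2)\ge\frac14u^{4/3}\ln^{1/3}u$. Elsewhere, $\ln^{1/3}\max\{u,e\}\le2$. Together with (7), this gives
$$\int|u|^{4/3}\ln^{1/3}\max\{u,e\}\le2\int|u|^{4/3}+4\int G(\rho)\le80\,\|\nabla u\|_1+129\,\|u\|_{-1}^2 .$$
By (5) and (6), this proves (B). ∎

## 6. Proof of (C), (D) and (E)

**Proposition 2.** *There is a constant $c_0=c_0(d)>0$ with the following property. Let $0<s\le1$ and $p=1+\frac2{3d+2-2s}$. Let $u\in BV(X)$ and $v\in L^1(X)$ be nonnegative with the same mass, and suppose that $\Phi\le c_0$. Then*
$$\int(u-1)_+^p\lesssim\|\nabla u\|_1+W_2^2(u,v)+\|v-\Phi\|_{-s}^2 .$$

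*Proof.* Put $\delta=3^{-d/2}/12$, $K=2^{1+d/2}$ and $c_0=\delta/(4K)$. Define
$$A_t=\{P_tu\ge\delta t^{1-s}\},\qquad V=\int_1^\infty P_t\mathbf 1_{A_t}\,dt .$$

*Upper bound for $\int uV$.* We have $\int uV=\int_1^\infty m_t\,dt$, where
$$m_t=\int u\,P_t\mathbf 1_{A_t}=\int_{A_t}P_tu\le\|u\|_1<\infty .$$
By (4) with times $t$ and $2t$, and because $P_t\mathbf 1_{A_t}\le1$,
$$P_t\mathbf 1_{A_t}(x)\le K\,P_{2t}\mathbf 1_{A_t}(y)+\mathbf 1_{\{|x-y|^2>t\}}\qquad\text{for all }x,y.$$
Integrate this against any $\pi$ with marginals $u$ and $v$:
$$m_t\le\int_{A_t}KP_{2t}v+\pi\{|x-y|^2>t\}. \tag{9}$$
Write $w=v-\Phi$. For $t\ge1$ we have $K\Phi\le\delta t^{1-s}/4$. So on $A_t$, by Young's inequality,
$$KP_{2t}v\le K\Phi+\frac{\delta t^{1-s}}4+\frac{K^2}\delta t^{s-1}(P_{2t}w)^2\le\frac12P_tu+\frac{K^2}\delta t^{s-1}(P_{2t}w)^2 .$$
Inserting this into (9) gives
$$\frac12m_t\le\pi\{|x-y|^2>t\}+\frac{K^2}\delta\,t^{s-1}\|P_{2t}w\|_2^2 .$$
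Now integrate over $t\ge1$, using (3) and $\int_0^\infty\pi\{|x-y|^2>t\}\,dt=\int|x-y|^2d\pi$. Taking the infimum over $\pi$, we obtain
$$\int uV\lesssim W_2^2(u,v)+\|v-\Phi\|_{-s}^2. \tag{10}$$

*Lower bound for $V$.* Take $\lambda_0=1$ and $g=g(\lambda)=\lambda^{p-1}$. For $\lambda>1$ we have $\lambda=g^{3d/2+1-s}$ and $\tau=g^{-2}<1<g$. Suppose that $P_\tau u(x)\ge\lambda/2$.

Let $2g\le t\le3g$ and $|x-y|^2\le t/3$. Then $|x-y|^2\le g\le t-\tau$, so (4) gives
$$P_tu(y)\ge\frac\lambda4\Big(\frac\tau t\Big)^{d/2}\ge\frac\lambda4\,(3g^3)^{-d/2}=3\delta g^{1-s}\ge\delta t^{1-s}.$$
Thus $A_t$ contains the ball of radius $\sqrt{t/3}$ about $x$, and therefore
$$P_t\mathbf 1_{A_t}(x)\ge\kappa:=\int_{|z|^2\le1/3}\gamma_1(z)\,dz>0 .$$
Integrating over $t\in[2g,3g]$ shows that $V(x)\ge\kappa g$.

*Conclusion.* Apply Lemma 1 to $\rho=u$ with the potential $V/\kappa$. Here $G(u)=(u^p-1)_+/p\ge(u-1)_+^p/p$, so (10) completes the proof. ∎

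It remains to rescale. By (5), Proposition 2 shows that for all $L,M>0$ with $\Phi\le c_0M$,
$$\int(u-M)_+^p\lesssim M^{p-1}\Big(L^{-1}\|\nabla u\|_1+L^2W_2^2(u,v)+M^{-1}L^{2s}\|v-\Phi\|_{-s}^2\Big). \tag{11}$$

**Proof of (C).** Take $s=1$, so that $p=\frac{3d+2}{3d}$. Take also $v\equiv\Phi=1$ and $M=1/c_0$. The last term in (11) vanishes, and (6) gives
$$\int(u-1/c_0)_+^p\lesssim\|\nabla u\|_1^{2/3}\big(W_2^2(u,1)\big)^{1/3}.$$
Raise this to the power $1/p$, and take $C\ge1/c_0$ large enough. ∎

**Proof of (D) and (E).** Take $s=\frac12$, so that $p=q$. For $\ell>0$, put $L=\ell M^{q-1}$. Since $3(q-1)=\frac{2q}{d+1}$ and $2q-3=\frac{(1-d)q}{d+1}$, inequality (11) becomes
$$\int(u-M)_+^q\lesssim\ell^{-1}\|\nabla u\|_1+\ell^{\frac{2d}{d+1}}\,\mathcal K_{\ell M^q}(u,v). \tag{12}$$
On the torus, the choice $\ell=1$, $M=\nu^{1/q}$ gives (E).

On $\mathbb R^d$ we have $\Phi=0$, so every $M>0$ is allowed. Let $S=\sup_\nu\inf_v\mathcal K_\nu(u,v)$. In (12), take the infimum over $v$ and then let $M\downarrow0$. By monotone convergence,
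$$\int u^q\lesssim\ell^{-1}\|\nabla u\|_1+\ell^{\frac{2d}{d+1}}S\qquad\text{for all }\ell>0 .$$
Minimizing over $\ell$ gives
$$\int u^q\lesssim\|\nabla u\|_1^{\frac{2d}{3d+1}}S^{\frac{d+1}{3d+1}}.$$
Raising this to the power $1/q$ gives (D). ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BSW] V. I. Bogachev, A. V. Shaposhnikov, F.-Y. Wang, *Sobolev–Kantorovich inequalities under $CD(0,\infty)$ condition*, arXiv:1603.07378.

[CCKO] R. Choksi, S. Conti, R. V. Kohn, F. Otto, *Ground state energy scaling laws during the onset and destruction of the intermediate state in a type I superconductor*, Comm. Pure Appl. Math. 61 (2008).

[CDDD] A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, *Harmonic analysis of the space BV*, Rev. Mat. Iberoamericana 19 (2003).

[CNO] S. Conti, B. Niethammer, F. Otto, *Coarsening rates in off-critical mixtures*, SIAM J. Math. Anal. 37 (2006).

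[CO] E. Cinti, F. Otto, *Interpolation inequalities in pattern formation*, J. Funct. Anal. 271 (2016); arXiv:1509.01189.

[CX] J.-Y. Chemin, C.-J. Xu, *Inclusions de Sobolev en calcul de Weyl–Hörmander et champs de vecteurs sous-elliptiques*, Ann. Sci. École Norm. Sup. (4) 30 (1997).

[L1] M. Ledoux, *On improved Sobolev embedding theorems*, Math. Res. Lett. 10 (2003).

[L2] M. Ledoux, *Sobolev–Kantorovich inequalities*, Anal. Geom. Metr. Spaces 3 (2015), doi:10.1515/agms-2015-0011.

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[V] T. Viehmann, *Uniaxial ferromagnets*, PhD thesis, Universität Bonn, 2009.
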